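\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}
\theoremstyle{plain}
\newtheorem*{introfull}{Theorem \ref{fullth}}
\newtheorem*{introsub}{Theorem \ref{subth}}

\def\ZZ{\mathbf Z}
\def\RR{\mathbf R}

\title{Toric Manifolds over Icosahedral Fullerenes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the question of which triangulations of the $2$-sphere underlie a complete unimodular fan. We construct such fans by winding lattice lines around the sphere in spirals, and give a numerical criterion for two systems of spirals to glue. We then show that every fullerene with full icosahedral symmetry, with the possible exception of $C_{80}$, supports a smooth complete toric threefold. This includes the buckminsterfullerene $C_{60}$ and fullerenes whose pentagons are arbitrarily far apart. The question for arbitrary triangulations is not settled here.
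\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spheres that carry smooth fans}
A smooth complete toric variety of dimension $n$ is given by a complete unimodular fan in $\RR^n$, whose cones triangulate $S^{n-1}$. Call a triangulation \emph{toric} if it arises in this way. Every triangulated circle is toric. For $n\ge 4$ there are polytopal spheres that are not, by Gretenkort, Kleinschmidt and Sturmfels \cite{GKS}. For $n=3$ it is an open question whether every triangulation is toric, see \cite{Suy} and \cite{Ayz}.

Two neighboring questions have known answers. By the four color theorem, every simple $3$-polytope supports a quasitoric manifold \cite{DJ}. On the other hand, Delaunay \cite{Del} proved that the sphere of a \emph{projective} smooth toric threefold has a vertex of degree $3$ or $4$. Such vertices can be removed and restored by blowing up, so the question reduces to spheres in which all degrees are at least $5$. The simplest of these are the duals of the fullerenes, and, as pointed out in \cite{Ayz}, no fullerene supports a projective toric manifold.

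The closest earlier work is due to Suyama \cite{Suy}, who proved that a $2$-sphere is toric if at most $18$ of its vertices have degree at least $5$. Besides blowups and explicit small examples, he uses an operation that surrounds a vertex by a cycle of vertices of degree $5$. These tools do not reach a fullerene with isolated pentagons: its dual sphere has at least $32$ vertices and is not the result of any of these operations. To our knowledge, no such fullerene was known to support a toric manifold.

\subsection{Main results}
The fullerenes with full icosahedral symmetry form two infinite series, $C_{20a^2}$ and $C_{60a^2}$ for $a\ge1$. We prove

\begin{introfull}
Every fullerene with full icosahedral symmetry, except possibly $C_{80}$, supports a smooth complete toric threefold.
\end{introfull}

In particular, a smooth complete toric threefold can have all degrees equal to $5$ or $6$, with the vertices of degree $5$ as far apart as we wish. Thus Delaunay's theorem has no non-projective substitute asserting that two vertices of degree at most $5$ lie close to each other.

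The theorem comes from a statement about a general class of spheres that we call \emph{barrels}. Roughly, a barrel is a stack of cycles between two poles that widens from each pole towards a waist. Writing $K^{(a)}$ for the sphere obtained by cutting each face of $K$ into $a^2$ triangles, we show

\begin{introsub}
Let $K$ be a barrel with waist $t$ and a rotation of order $k\ge3$. Then $K^{(a)}$ is toric for all $a\ge3$. If $3$ divides $k$ and $t\ge2$, then $K^{(2)}$ is toric as well.
\end{introsub}

The idea is to send the poles to opposite lattice vectors $\pm c$, and to cover the other vertices by spirals, each of which is sent to an arithmetic progression with difference $-c$. The spirals that leave one pole usually miss the other. We repair this at the waist, where three northern spirals end and three southern ones begin. Modulo $c$, this exchange is the standard quadratic transformation of the plane. It lifts to $\ZZ^3$ when three explicit integers agree, see Theorem~\ref{exchangeth}, which assumes no symmetry.

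Suyama's operation, a toric form of Hironaka's cyclic blowup, corresponds to a single turn of our construction. The spirals are also related to the face spirals used to enumerate fullerenes \cite{FM}, although ours must have no chords.

We stress that this is a partial answer to the general question. We neither prove that all $2$-spheres are toric nor exhibit one that is not. We also leave open $C_{80}$ and the chiral icosahedral fullerenes.

\subsection{Conventions and notations}
A \emph{sphere} is an oriented simplicial complex homeomorphic to $S^2$. A face is written $(x,y,z)$ with its vertices in positive order. A \emph{fullerene} is a simple $3$-polytope whose facets are pentagons and hexagons, and the index in $C_n$ is the number of its vertices. It \emph{supports} a smooth complete toric threefold if its dual sphere is toric.

We fix $c=(0,0,1)\in\ZZ^3$. The \emph{direction} of $x\in\ZZ^3$ is its image $\bar x$ in $\ZZ^2=\ZZ^3/\ZZ c$, and we set $[x,y]=\det(x,y,c)=\det(\bar x,\bar y)$. We use the same bracket for the determinant on $\ZZ^2$.

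\section{Labellings and concentric spheres}

\subsection{Labellings}

\subsubsection{Good faces}
A \emph{labelling} is a map $\lambda$ from a set of vertices of a sphere to $\ZZ^3$. A labelled face $(x,y,z)$ is \emph{positive} if $\det(\lambda(x),\lambda(y),\lambda(z))=1$. It is \emph{good} if, in addition, the cone spanned by its labels meets the line $\RR c$ only at the origin.

\subsubsection{From labellings to fans}
A labelling with positive faces defines a multi-fan in the sense of \cite{HM}, and this is a fan when its degree is one. We will use the following form of this standard fact.

\begin{lemma}\label{fanlem}
Let $N,S$ be non-adjacent vertices of a sphere $K$, and let $\lambda$ be a labelling of $K$ with $\lambda(N)=c$ and $\lambda(S)=-c$. Assume that the faces containing $N$ or $S$ are positive, that all other faces are good, and that the directions along the link of $N$ wind once around the origin. Then $K$ is toric.
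\end{lemma}
\begin{proof}
Extend $\lambda$ linearly over the faces and project radially to obtain $f\colon|K|\to S^2$. On each face, $f$ is an orientation preserving homeomorphism onto a spherical triangle. Hence $f$ is a local homeomorphism away from the vertices, and near a vertex it is topologically $z\mapsto z^d$ with $d\ge1$. So $f$ is a branched covering.

The cone of a face containing $N$ or $S$ meets $\RR c$ only in the ray of that vertex. The other faces are good, so $f^{-1}(c)=\{N\}$. The local degree at $N$ is the winding number of the link, which is one. Therefore $f$ is a homeomorphism, and the cones of the faces form a complete fan with underlying complex $K$. It is unimodular because all faces are positive.
\end{proof}

\subsection{Concentric spheres}

\subsubsection{Rings and rungs}
A sphere $K$ is \emph{concentric} if it is given with two vertices $N,S$, the \emph{poles}, and disjoint cycles $R_1,\dots,R_m$, the \emph{rings}, that contain all remaining vertices and satisfy the following conditions:
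\begin{enumerate}
\item $K$ is the union of the cone over $R_1$ with apex $N$, annuli $A_1,\dots,A_{m-1}$, and the cone over $R_m$ with apex $S$.
\item The boundary of $A_r$ is $R_r\sqcup R_{r+1}$, and every other edge of $A_r$ joins $R_r$ to $R_{r+1}$.
\end{enumerate}
The latter edges are called \emph{rungs}. If $vs$ is a rung with $v\in R_r$ and $s\in R_{r+1}$, then $s$ is a \emph{lower neighbor} of $v$, and $v$ is an \emph{upper neighbor} of $s$.

Write $v^+$ and $v^-$ for the successor and the predecessor of $v$ in its ring. We direct the rings so that the faces at the poles are $(N,v,v^+)$ and $(S,v^+,v)$, and each face of $A_r$ is either an \emph{upper face} $(v,s,v^+)$ or a \emph{lower face} $(v,s,s^+)$, with $v\in R_r$ and $s\in R_{r+1}$. The rungs and faces of $A_r$ are cyclically ordered. An upper face leads from the rung $vs$ to the rung $v^+s$, and a lower face leads from $vs$ to $vs^+$. The \emph{apex} of a face is its vertex opposite to its ring edge.

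\subsubsection{Steps}\label{stepsec}
Edges $vv^+$ of $R_r$ and $s^-s$ of $R_{r+1}$ form a \emph{step} if both $(v,s^-,s)$ and $(v,s,v^+)$ are faces. The rung $vs$ is the \emph{riser} of the step. Thus the risers are the rungs that are preceded by a lower face and followed by an upper face. Two facts follow directly from the cyclic order.

(1) The edge $vv^+$ is the upper edge of a step if and only if $v$ has at least two lower neighbors. The edge $s^-s$ is the lower edge of a step if and only if $s$ has at least two upper neighbors. In both cases the step is unique.

(2) The upper and the lower edges of the steps of $A_r$ occur in the same cyclic order. A rung lying strictly between risers $v_1s_1$ and $v_2s_2$ joins a vertex of the path from $v_1^+$ to $v_2$ to a vertex of the path from $s_1$ to $s_2^-$.

\subsubsection{Seams}
A \emph{seam} is a maximal sequence of edges of consecutive rings in which any two consecutive edges form a step. Every ring edge lies on exactly one seam. A seam \emph{meets} $R_r$ if it contains an edge of $R_r$. It is \emph{northern} if it meets $R_1$, and \emph{southern} if it meets $R_m$.

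\subsubsection{Turning upside down}\label{flipsec}
Exchange the poles, and reverse both the numbering and the direction of the rings. This gives another concentric structure on the same oriented sphere. Upper and lower faces are exchanged, and the steps and seams do not change.

\section{Spiral labellings}

\subsection{A single annulus}

\subsubsection{Cuts and arcs}
Let $C$ be a non-empty set of edges of a ring $R$, which we call \emph{cuts}. Removing them divides $R$ into directed paths, the \emph{arcs}. A labelling of $R$ is a \emph{$C$-labelling} if
\[
\lambda(v^+)=\lambda(v)-c\ \text{ for } vv^+\notin C,\qquad
[\lambda(v),\lambda(v^+)]=1\ \text{ for } vv^+\in C .
\]
All labels on an arc then have the same direction, and any one of them determines the others.

Now let cuts be chosen on both $R_r$ and $R_{r+1}$. A riser of $A_r$ is \emph{vertical} if both edges of its step are cuts. A cut that does not belong to such a step is \emph{loose} in $A_r$. The arcs, joined by the vertical risers, are the spirals of the introduction, and a loose cut is a place where a spiral ends or begins.

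\begin{lemma}\label{annlem}
Assume that $\lambda(v^+)=\lambda(v)-c$ for every edge $vv^+$ of $R_r$ or $R_{r+1}$ that is not a cut. Assume also that, with $v\in R_r$ and $s\in R_{r+1}$,
\begin{enumerate}
\item[(a)] $\lambda(s)=\lambda(v)-c$ for every vertical riser $vs$;
\item[(b)] $[\lambda(s),\lambda(v)]=1$ for every other rung $vs$;
\item[(c)] $\lambda(v)=\lambda(s)+\lambda(v^+)+c$ for every upper face $(v,s,v^+)$ on a loose cut;
\item[(d)] $\lambda(s^+)=\lambda(s)+\lambda(v)-c$ for every lower face $(v,s,s^+)$ on a loose cut.
\end{enumerate}
Then all faces of $A_r$ are good.
\end{lemma}
\begin{proof}
Consider an upper face $(v,s,v^+)$, and set $x=\lambda(s)$ and $y=\lambda(v^+)$. The rung $v^+s$ is preceded by an upper face, so it is not a riser, and $[x,y]=1$. The label $\lambda(v)$ equals $y+c$ if $vv^+$ is not a cut, $x+c$ if $vs$ is vertical, and $x+y+c$ if $vv^+$ is loose. In each case $\det(\lambda(v),x,y)=[x,y]=1$.

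Consider a lower face $(v,s,s^+)$, and set $x=\lambda(s)$ and $y=\lambda(v)$. The rung $vs$ is followed by a lower face, so again $[x,y]=1$. Now $\lambda(s^+)$ is one of $x-c$, $y-c$ and $x+y-c$. In each case $\det(y,x,\lambda(s^+))=[x,y]=1$.

For both kinds of faces, the three directions lie among $\bar x$, $\bar y$ and $\bar x+\bar y$. No non-trivial non-negative combination of these vanishes, so the face is good.
\end{proof}

\subsection{The caps}
Three northern seams suffice to label everything above a given ring, whatever the degree of the pole.

\begin{lemma}\label{caplem}
Let $r\ge2$, let $C$ consist of the edges of $R_r$ on three distinct northern seams, and let $\lambda$ be a $C$-labelling of $R_r$. Then $\lambda$ extends to $N,R_1,\dots,R_{r-1}$, with $\lambda(N)=c$, so that the faces of $A_1,\dots,A_{r-1}$ are good, the faces at $N$ are positive, and the directions along $R_1$ wind once around the origin.
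\end{lemma}
\begin{proof}
We work upwards. Suppose that $R_{i+1}$ is cut along the three seams and labelled accordingly. Let $v_js_j$, for $j\in\ZZ/3$, be the risers of these seams in $A_i$, in cyclic order. Let $w_j$ be the direction of the arc that starts at $s_j$, so that $[w_j,w_{j+1}]=1$. Set $\lambda(v_j)=\lambda(s_j)+c$. The vertices $v$ strictly between $v_j$ and $v_{j+1}$ will be labelled recursively, going backwards from $v_{j+1}$.

If $i\ge2$, cut $R_i$ along the three seams and set $\lambda(v)=\lambda(v^+)+c$. The arc ending at $v_{j+1}$ has direction $w_{j+1}$, so this is again a labelling of the required kind. There are no loose cuts. By \S\ref{stepsec}(2), each rung between $v_js_j$ and $v_{j+1}s_{j+1}$ has lower direction $w_j$ and upper direction $w_{j+1}$. So Lemma~\ref{annlem} applies.

If $i=1$, cut all edges of $R_1$ and set $\lambda(v)=\lambda(s)+\lambda(v^+)+c$, where $(v,s,v^+)$ is the upper face on $vv^+$. This is condition (c). The vertex $s$ has direction $w_j$, so the directions from $v_j$ to $v_{j+1}$ are
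\[
w_j,\quad lw_j+w_{j+1},\quad\dots,\quad w_j+w_{j+1},\quad w_{j+1},
\]
where $l$ is the number of intermediate vertices. As $[w_j,\,nw_j+w_{j+1}]=1$ for all $n$, condition (b) holds and Lemma~\ref{annlem} applies. Consecutive directions in the list have bracket one, so the faces $(N,v,v^+)$ are positive. Finally, these directions subdivide the three angles from $w_j$ to $w_{j+1}$. Each of these angles is less than $\pi$, so together they make exactly one turn.
\end{proof}

\subsubsection{The southern cap}\label{southsec}
The matrix $g=\operatorname{diag}(1,-1,-1)\in SL_3(\ZZ)$ sends $c$ to $-c$ and changes the sign of the bracket. If $\lambda$ is a $C$-labelling of a ring, then $g\lambda$ is a $C$-labelling of the same ring with its direction reversed. By \S\ref{flipsec}, Lemma~\ref{caplem} therefore has a southern version. If $r\le m-1$ and $R_r$ is cut along three southern seams, then any $C$-labelling of $R_r$ extends downwards, with $\lambda(S)=-c$, so that the faces of $A_r,\dots,A_{m-1}$ are good and the faces at $S$ are positive.

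\subsection{Seams from pole to pole}

\begin{theorem}\label{throughth}
A concentric sphere with $m\ge3$ is toric if three of its seams are both northern and southern.
\end{theorem}
\begin{proof}
Cut $R_2$ along the three seams, and label the three arcs with directions $(1,0)$, $(0,1)$ and $(-1,-1)$. Extend the labelling by Lemma~\ref{caplem} and \S\ref{southsec}, and apply Lemma~\ref{fanlem}.
\end{proof}

\begin{example}\label{allex}
Suppose that the northern seams are exactly the southern ones, and let $k$ be their number. Then there is a more direct construction, for any $m$. Let $w_1,\dots,w_k$ be the generators of a complete unimodular fan in the plane, in counterclockwise order. Cut all rings along these seams, give the vertices of $R_1$ the labels $(w_i,0)$, and subtract $c$ along every uncut ring edge and every vertical riser. By \S\ref{stepsec}(2), a rung that is not vertical has lower direction $w_i$ and upper direction $w_{i+1}$ for some $i$. So Lemmas~\ref{annlem} and~\ref{fanlem} show that the sphere is toric. This applies to the icosahedron, with $m=2$ and $k=5$, and recovers a case of \cite{Suy}.
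\end{example}

\subsection{Exchanging seams}

\subsubsection{The setting}\label{exsec}
Let $3\le r\le m-3$. Assume given six distinct seams that meet both $R_r$ and $R_{r+1}$, in the cyclic order
\[
Q_1,\ P_1,\ Q_2,\ P_2,\ Q_3,\ P_3,
\]
such that the $P_j$ are northern and the $Q_j$ are southern. Indices are taken modulo $3$. Cut $R_{r-1}$ along the $P_j$, cut $R_r$ and $R_{r+1}$ along all six seams, and cut $R_{r+2}$ along the $Q_j$.

Let $\alpha_j$ be the number of vertices on the arc of $R_r$ from $P_{j-1}$ to $Q_j$, and $\beta_j$ the number on the arc from $Q_j$ to $P_j$. Define $\alpha'_j$ and $\beta'_j$ in the same way on $R_{r+1}$.

Let $v_j\in R_{r-1}$ be the apex of the face of $A_{r-1}$ on the edge of $Q_j$ in $R_r$. It lies on the arc from $P_{j-1}$ to $P_j$, and we let $\gamma_j$ be the number of edges between $v_j$ and the end of that arc. Similarly, let $s_j\in R_{r+2}$ be the apex of the face of $A_{r+1}$ on the edge of $P_j$ in $R_{r+1}$. It lies on the arc from $Q_j$ to $Q_{j+1}$, and we let $\gamma'_j$ be the number of edges between the beginning of that arc and $s_j$. Finally, set
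\begin{equation}\label{taueq}
\tau_j=\alpha_{j-1}+\alpha'_j+\beta_{j-1}+\beta_j-\beta'_j+\gamma'_j-\gamma_{j-1}-\gamma_j-2 .
\end{equation}

\begin{theorem}\label{exchangeth}
Keep the notation of \S\ref{exsec}. If $\tau_1=\tau_2=\tau_3$, then $K$ is toric.
\end{theorem}
\begin{proof}
Let $\tau$ be the common value. Set $x_1=(1,0,0)$, $x_2=(0,1,0)$, $x_3=(-1,-1,\tau)$ and
\[
y_j=x_j+x_{j+1}+(\gamma_j-\alpha_j+1)c .
\]
Then $x_1+x_2+x_3=\tau c$, and
\begin{equation}\label{breq}
[x_j,x_{j+1}]=[x_j,y_j]=[y_j,x_{j+1}]=[y_j,y_{j+1}]=1 .
\end{equation}
We label the four rings by prescribing one label on each arc:
\[
\begin{array}{llll}
\text{ring}&\text{arc}&\text{vertex}&\text{label}\\ \hline
R_{r-1}&P_{j-1}\to P_j&\text{last}&x_{j+1}+c\\
R_r&P_{j-1}\to Q_j&\text{first}&x_j\\
R_r&Q_j\to P_j&\text{first}&y_j\\
R_{r+1}&P_{j-1}\to Q_j&\text{first}&y_{j-1}-\beta_{j-1}c\\
R_{r+1}&Q_j\to P_j&\text{first}&x_j-\alpha_jc\\
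R_{r+2}&Q_j\to Q_{j+1}&\text{first}&y_{j-1}-(\beta_{j-1}+\alpha'_j)c
\end{array}
\]
By \eqref{breq}, each ring receives a $C$-labelling for its set of cuts. We check the conditions of Lemma~\ref{annlem} in $A_{r-1}$, $A_r$ and $A_{r+1}$.

The vertical risers are those of the $P_j$ in $A_{r-1}$, those of all six seams in $A_r$, and those of the $Q_j$ in $A_{r+1}$. Condition (a) is read off from the table.

By \S\ref{stepsec}(2), the remaining rungs have the following pairs of lower and upper directions:
\[
\begin{array}{lll}
\text{in }A_{r-1}:&(\bar x_j,\bar x_{j+1}),&(\bar y_j,\bar x_{j+1});\\
\text{in }A_r:&(\bar y_{j-1},\bar x_j),&(\bar x_j,\bar y_j);\\
\text{in }A_{r+1}:&(\bar y_{j-1},\bar x_j),&(\bar y_{j-1},\bar y_j).
\end{array}
\]
So condition (b) follows from \eqref{breq}.

The loose cuts are the edges of the $Q_j$ in $R_r$, which are loose in $A_{r-1}$, and the edges of the $P_j$ in $R_{r+1}$, which are loose in $A_{r+1}$. For the former, $\lambda(v_j)=x_{j+1}+(\gamma_j+1)c$, and condition (d) reads
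\[
y_j=\bigl(x_j-(\alpha_j-1)c\bigr)+\bigl(x_{j+1}+(\gamma_j+1)c\bigr)-c .
\]
This is the definition of $y_j$. For the latter, $\lambda(s_j)=y_{j-1}-(\beta_{j-1}+\alpha'_j+\gamma'_j)c$, and condition (c) reads
\[
x_j-(\alpha_j+\beta'_j-1)c=\bigl(y_{j-1}-(\beta_{j-1}+\alpha'_j+\gamma'_j)c\bigr)+\bigl(y_j-\beta_jc\bigr)+c .
\]
After substituting $y_{j-1}$ and $y_j$, this becomes $x_1+x_2+x_3=\tau_jc$, which holds.

So the faces of the three annuli are good. The ring $R_{r-1}$ is cut along three northern seams and $r-1\ge2$. The ring $R_{r+2}$ is cut along three southern seams and $r+2\le m-1$. We conclude by Lemma~\ref{caplem}, \S\ref{southsec} and Lemma~\ref{fanlem}.
\end{proof}

\begin{remark}
The directions on $R_{r-1}$ and on $R_{r+2}$ form two fans of the projective plane, and those on $R_r$ and $R_{r+1}$ form their common hexagonal refinement. This is the quadratic transformation mentioned in the introduction.
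\end{remark}

\section{Barrels}

\subsection{The definition}

\begin{definition}
A concentric sphere is a \emph{barrel with waist $t$}, where $1\le t\le m-1$, if every vertex of $R_1,\dots,R_t$ has at least two lower neighbors, and every vertex of $R_{t+1},\dots,R_m$ has at least two upper neighbors.
\end{definition}

By \S\ref{stepsec}(1), all northern and all southern seams of a barrel meet both $R_t$ and $R_{t+1}$. Write $n_i$ for the length of $R_i$. Every edge of $R_t$ and every edge of $R_{t+1}$ belongs to a step of $A_t$, so $n_t=n_{t+1}$.

\begin{corollary}\label{pigeoncor}
A barrel with waist $t$ and $m\ge3$ is toric if $n_1+n_m\ge n_t+3$.
\end{corollary}
\begin{proof}
There are $n_1$ northern and $n_m$ southern seams, and all of them are among the $n_t$ seams that meet $R_t$. So at least three seams are both northern and southern, and Theorem~\ref{throughth} applies.
\end{proof}

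\subsection{Symmetric barrels}
A \emph{rotation} of a concentric sphere is an orientation preserving automorphism that fixes the poles and preserves each ring. A rotation that fixes a ring vertex fixes a directed edge, and hence is the identity. So the group generated by a rotation of order $k$ acts freely on each ring. It has a generator $\sigma$ that advances every ring $R_i$ by $n_i/k$; the generator is the same for all rings because rotations respect the cyclic order of the rungs.

\begin{theorem}\label{symth}
Let $K$ be a barrel with waist $r$, where $3\le r\le m-3$, and with a rotation of order $k\ge3$. Assume that $3$ divides $k$, or that $n_{r-1}=n_r=n_{r+2}$. Then $K$ is toric.
\end{theorem}
\begin{proof}
Let $P$ be a northern seam and $Q$ a southern one. If $Q$ lies in the orbit of $P$, then the $k$ seams of this orbit are both northern and southern, and Theorem~\ref{throughth} applies. Otherwise, after replacing $Q$ by a translate, we may assume that $Q$ lies strictly between $P$ and $\sigma P$.

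Choose positive integers $g_1,g_2,g_3$ with sum $k$, taking them equal if $3$ divides $k$. Set $i_0=0$ and $i_j=g_1+\dots+g_j$, and define
\[
P_j=\sigma^{i_j}P,\qquad Q_j=\sigma^{i_{j-1}}Q\qquad(j=1,2,3).
\]
These seams are as in \S\ref{exsec}. The pair $(P_{j-1},Q_j)$ is a translate of $(P,Q)$, so $\alpha_j$ and $\alpha'_j$ do not depend on $j$. Moreover, $v_j$ is the translate of a fixed vertex by $\sigma^{i_{j-1}}$, and $s_j$ is the translate of a fixed vertex by $\sigma^{i_j}$. Hence the four numbers
\[
\beta_j-\frac{g_jn_r}{k},\qquad
\beta'_j-\frac{g_jn_{r+1}}{k},\qquad
\gamma_j-\frac{g_jn_{r-1}}{k},\qquad
\gamma'_j-\frac{g_jn_{r+2}}{k}
\]
do not depend on $j$ either. Since $n_r=n_{r+1}$, formula \eqref{taueq} gives
\[
k\tau_j=\text{const}+g_{j-1}(n_r-n_{r-1})+g_j(n_{r+2}-n_{r-1}).
\]
Under either assumption the right side is independent of $j$, and Theorem~\ref{exchangeth} applies.
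\end{proof}

\subsection{Subdivisions}
Recall that $K^{(a)}$ is obtained by dividing every edge of $K$ into $a$ equal parts, and every face into $a^2$ triangles by segments parallel to its sides.

\begin{lemma}\label{sublem}
If $K$ is a barrel with $m$ rings and waist $t$, then $K^{(a)}$ is concentric with $a(m+1)-1$ rings. It is a barrel with waist $r$ for every $r$ with $at\le r\le at+a-1$. In particular, its rings with numbers $at,\dots,at+a$ have the same length.
\end{lemma}
\begin{proof}
Let $\ell$ be the function on $|K|$ that is linear on faces and equals $0$ at $N$, $ai$ on $R_i$, and $a(m+1)$ at $S$. Every face of $K$ has exactly one side on which $\ell$ is constant. So the level sets $\ell=1,\dots,a(m+1)-1$ are cycles that make $K^{(a)}$ concentric.

We count the lower neighbors of a vertex of $K^{(a)}$ with $1\le\ell\le at+a-1$. A vertex of $K$ has as many lower neighbors as before. A vertex in the interior of a face or of a ring edge of $K$ has two. It remains to consider a vertex in the interior of an edge $vs$ of $K$ with $\ell(v)<\ell(s)$. Here $v=N$ or $v\in R_i$ with $i\le t$.Such a vertex has one lower neighbor on $vs$, and one more in each face of $K$ that contains $vs$ and has apex $v$. At least one such face exists. This is clear for $v=N$. Otherwise, there are at least two rungs at $v$, and consecutive ones are separated by lower faces with apex $v$.

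Thus all vertices with $1\le\ell\le at+a-1$ have at least two lower neighbors. Turning $K$ upside down, we see that all ring vertices with $\ell\ge at+1$ have at least two upper neighbors. This proves the claim about waists. The last claim follows because the two rings at a waist have equal length.
\end{proof}

\begin{theorem}\label{subth}
Let $K$ be a barrel with waist $t$ and a rotation of order $k\ge3$. Then $K^{(a)}$ is toric for all $a\ge3$. If $3$ divides $k$ and $t\ge2$, then $K^{(2)}$ is toric as well.
\end{theorem}
\begin{proof}
The rotation acts on $K^{(a)}$, which has $m'\ge at+2a-1$ rings. If $a\ge3$, take $r=at+1$. Then $3\le r\le m'-3$. By Lemma~\ref{sublem}, $r$ is a waist and the rings with numbers $r-1,\dots,r+2$ have the same length. So Theorem~\ref{symth} applies.

If $a=2$ and $t\ge2$, then $r=2t$ is a waist with $3\le r\le m'-3$. So Theorem~\ref{symth} applies when $3$ divides $k$.
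\end{proof}

\section{Fullerenes}

\subsection{Two barrels}
Let $I$ be the boundary of the icosahedron, and let $B$ be the dual sphere of the truncated icosahedron $C_{60}$. By the Goldberg--Coxeter classification \cite{Gol}, \cite{Cox}, see also \cite{FM}, a fullerene has full icosahedral symmetry if and only if its dual sphere is $I^{(a)}$ or $B^{(a)}$ for some $a\ge1$. These are the fullerenes $C_{20a^2}$ and $C_{60a^2}$, respectively.

\subsubsection{The icosahedron}\label{icosec}
With two opposite vertices as poles, $I$ is a barrel with $m=2$, waist $1$, and a rotation of order $5$.

\subsubsection{The dual of $C_{60}$}\label{bucksec}
The vertices of $B$ are the $12$ vertices and the $20$ faces of $I$. A face of $I$ is joined in $B$ to its three vertices and to the three faces adjacent to it. We take a face $F$ of $I$ and the opposite face as the poles.

The ring $R_1$ consists of the three vertices of $F$ and the three faces $F_1,F_2,F_3$ adjacent to $F$. The ring $R_2$ consists of the three vertices $u_i\in F_i$ that are not in $F$, and the six faces that meet $F$ in a single vertex. The rings $R_3$ and $R_4$ are the antipodal images of $R_2$ and $R_1$. This makes $B$ concentric, with ring lengths $6,9,9,6$ and a rotation of order $3$.

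A vertex of $F$ has two lower neighbors, and each $F_i$ has three. Each $u_i$ has degree $5$ and one upper neighbor, and each of the six faces in $R_2$ has degree $6$ and two upper neighbors. So every vertex of $R_2$ has two lower neighbors. By antipodal symmetry, $B$ is a barrel with waist $2$.

\subsection{The icosahedral series}

\begin{theorem}\label{fullth}
Every fullerene with full icosahedral symmetry, except possibly $C_{80}$, supports a smooth complete toric threefold.
\end{theorem}
\begin{proof}
The sphere $I$ is toric by Example~\ref{allex}, and $I^{(a)}$ is toric for $a\ge3$ by \S\ref{icosec} and Theorem~\ref{subth}. The sphere $B$ is toric by \S\ref{bucksec} and Corollary~\ref{pigeoncor}, since $6+6\ge9+3$. The spheres $B^{(a)}$ with $a\ge2$ are toric by Theorem~\ref{subth}, applied with $k=3$ and $t=2$. The only remaining sphere is $I^{(2)}$, the dual of $C_{80}$.
\end{proof}

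By \cite{Del}, none of these threefolds is projective. In $I^{(a)}$, any two vertices of degree $5$ are at distance at least $a$, so we obtain

\begin{corollary}
For every $d$ there is a complete unimodular fan in $\RR^3$ whose sphere has only vertices of degree $5$ and $6$, with any two vertices of degree $5$ at distance at least $d$.
\end{corollary}

\subsection{The remaining icosahedral cases}
The sphere $I^{(2)}$ is a barrel with five rings, while the exchange of \S\ref{exsec} needs at least six. The chiral icosahedral fullerenes are not subdivisions of $I$ or $B$ of the kind used above, and our arguments do not cover them. We do not know whether $C_{80}$ or the chiral ones support toric manifolds.

\end{document}
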